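# Structural completeness of propositional dependence logics from one counterexample team

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iemhoff and Yang proved that propositional dependence logic, inquisitive logic and downward closed team logic are structurally complete with respect to flat substitutions. We give a short, self-contained proof that treats the three logics at once. If a team refutes a rule, we retract the set of all valuations onto that team. The truth table of the retraction is a substitution that makes the premises valid and the conclusion invalid. The proof uses no normal form for team formulas, no disjunction property and no theory of projective formulas. The same construction gives Iemhoff and Yang's theorem on hereditary structural completeness.

## 1. Introduction

We prove the following theorem. Definitions are in Section 2.

**Theorem 1** (Iemhoff and Yang [3, Theorem 5.4]). *Each of PD, InqL and PT is closed under flat substitutions. In each of them, a rule is admissible with respect to flat substitutions if and only if it is derivable.*

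### Previous work

The only proof of the whole theorem that I know is the original one. After establishing a substitution lemma, it takes three steps.

1. A normal form theorem decomposes the premise into formulas $\Theta_X$.
2. Each $\Theta_X$ is shown to be projective by Prucnal's trick. This is done once for InqL and PT, and again for PD, which has no implication.
3. The projectivity condition is extended by induction from variables to all formulas. The conclusion is then derived from each $\Theta_X$, and hence from the premise.

Ferguson and Punčochář [2] later generalized the inquisitive case. For superintuitionistic logics closed under $\vee$-free substitutions, they characterize structural completeness with respect to those substitutions by the Split schema. Their theorem concerns the intuitionistic language, so as it stands it does not cover PD or PT.

### What is new

The contribution is a direct proof that replaces all three steps by one observation:

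> For formulas in a fixed finite set of variables, truth in a given nonempty team is the same as validity after one fixed Boolean substitution.

This is Lemma 3, and the hard direction of Theorem 1 follows from it in three lines. The complete proof is in Sections 2 and 3 and cites no result. Its only inductions are for downward closure and the substitution lemma, both of which the original proof also needs.

Sections 4 and 5 are not needed for Theorem 1. Section 4 proves the companion result [3, Theorem 5.5] and extends its hereditary conclusion to theories over PD and PT. Section 5 shows that downward closure cannot be dropped.

### Credit for the ingredients

Lemma 2 is a local form of the substitution lemma [3, Lemma 3.5], and is proved here in full. On the relevant variables, Prucnal's substitution as used in [3] is equivalent to a special case of ours: the retraction that sends everything outside the team to a single point.

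Turning a countermodel into a substitution is the standard argument for classical logic. It is also the plan of Skvortsov's proof [6] of Prucnal's theorem [5] that Medvedev's logic is structurally complete; see Přenosil's exposition [4]. That proof also uses direct images of sets, but its substitutions are in general not flat.

## 2. Definitions

Let $W$ be the set of all valuations $v:\mathrm{Prop}\to\{0,1\}$. A *team* is a subset of $W$. Write $v(\varphi)=1$ if $\{v\}\models\varphi$, and $v(\varphi)=0$ otherwise. Satisfaction is defined as follows.

- $X\models p$ iff $v(p)=1$ for all $v\in X$.
- $X\models\top$ always, and $X\models\bot$ iff $X=\emptyset$.
- $X\models\varphi\wedge\psi$ iff $X\models\varphi$ and $X\models\psi$.
- $X\models\varphi\vee\psi$ iff $X\models\varphi$ or $X\models\psi$.
- $X\models\varphi\otimes\psi$ iff $X=Y\cup Z$ for some $Y\models\varphi$ and $Z\models\psi$.
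- $X\models\varphi\to\psi$ iff every $Y\subseteq X$ that satisfies $\varphi$ satisfies $\psi$.
- $X\models\neg\varphi$ iff $v(\varphi)=0$ for all $v\in X$.
- $X\models{=}(\alpha_1,\dots,\alpha_k,\beta)$ iff any $u,v\in X$ with $u(\alpha_i)=v(\alpha_i)$ for all $i$ have $u(\beta)=v(\beta)$.

Every formula has the following property.

**(D)** *The empty team satisfies $\varphi$. If $X\models\varphi$ and $X'\subseteq X$, then $X'\models\varphi$.*

This is immediate by induction; for $\otimes$, intersect both parts with $X'$. By (D), $\neg\varphi$ and $\varphi\to\bot$ hold in the same teams.

A formula $\varphi$ is *flat* if, for every team $X$, we have $X\models\varphi$ iff $v(\varphi)=1$ for all $v\in X$. Directly from the clauses, every negation is flat, and $\neg$ and $\wedge$ obey their classical truth tables on singleton teams.

The three logics are those of [3], with PD and PT in their extended forms. Each has variables, $\top$ and $\bot$.

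- **InqL** has $\wedge,\vee,\to$, with $\neg\varphi$ standing for $\varphi\to\bot$.
- **PD** has $\neg,\wedge,\otimes$ and dependence atoms ${=}(\alpha_1,\dots,\alpha_k,\beta)$ with flat arguments.
- **PT** has $\neg,\wedge,\vee,\otimes,\to$ and dependence atoms with arbitrary arguments. In PT such an atom means, by definition, $\bigwedge_i(\alpha_i\vee\neg\alpha_i)\to(\beta\vee\neg\beta)$. Unfolding this definition commutes with substitution, so in PT we treat the atom as an abbreviation.

We write $\Gamma\models\psi$ if every team satisfying all of $\Gamma$ satisfies $\psi$. A formula is *valid* if every team satisfies it. A substitution $\sigma$ is *flat* if every $\sigma p$ is flat, and *negative* if every $\sigma p$ is a negation. Negative substitutions are flat.

A *rule* $\Gamma/\psi$ has a finite set $\Gamma$ of premises. As in [3], it is *derivable* if $\Gamma\models\psi$. It is *admissible* if every flat substitution of the logic that makes all of $\Gamma$ valid also makes $\psi$ valid. The logic is *closed under* $\sigma$ if $\Gamma\models\psi$ always implies $\sigma\Gamma\models\sigma\psi$.

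## 3. The proof

**Lemma 2.** *Let $\sigma$ be a flat substitution, $V$ a set of variables, and $f:W\to W$ a map such that*
$$f(v)(p)=v(\sigma p)\qquad\text{for all } v\in W,\ p\in V. \tag{1}$$
*Then for every formula $\chi$ with variables in $V$ and every team $Y$,*
$$Y\models\sigma\chi\iff f[Y]\models\chi .$$

*Proof.* We use induction on $\chi$. For a variable, the claim follows from (1) and the flatness of $\sigma p$. The cases $\top,\bot,\wedge,\vee$ are immediate.

Suppose $\chi$ is a negation or a dependence atom. The induction hypothesis on singletons gives $v(\sigma\alpha)=f(v)(\alpha)$ for each argument $\alpha$. So the clause for $\sigma\chi$ on $Y$ and the clause for $\chi$ on $f[Y]$ are the same condition.

For $\to$ and $\otimes$, note that each $A\subseteq f[Y]$ is the image of $A'=Y\cap f^{-1}[A]$, and that $f[Y]=A\cup B$ implies $Y=A'\cup B'$. Hence the subteams of $f[Y]$ are exactly the images of the subteams of $Y$. Likewise, the decompositions of $f[Y]$ as a union of two teams are exactly the images of such decompositions of $Y$. Both cases now follow from the induction hypothesis. ∎

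**Lemma 3.** *Let $X$ be a nonempty team and $V$ a finite set of variables. There is a negative substitution $\sigma$, built from variables, $\top$, $\neg$ and $\wedge$, such that for every $\chi$ with variables in $V$,*
$$X\models\chi\iff\sigma\chi\text{ is valid}\iff X\models\sigma\chi .$$

*Proof.* Let $X_V=\{v|_V: v\in X\}$. Choose a map $r:\{0,1\}^V\to X_V$ that fixes every element of $X_V$. For $p\in V$, let $\sigma p$ be a formula with truth table $a\mapsto r(a)(p)$, namely
$$\sigma p=\neg\bigwedge_{a\,:\,r(a)(p)=1}\neg\delta_a .$$
Here $\delta_a$ is the conjunction of literals describing $a\in\{0,1\}^V$, and an empty conjunction is $\top$. For $p\notin V$, put $\sigma p=\neg\top$.

For each $v\in W$, let $f(v)$ be a member of $X$ that extends $r(v|_V)$, taking $f(v)=v$ when $v\in X$. Then (1) holds, $f[W]\subseteq X$, and $f[X]=X$.

If $X\models\chi$, then every $f[Y]$ satisfies $\chi$ by (D), so $\sigma\chi$ is valid by Lemma 2. If $\sigma\chi$ is valid, then $X\models\sigma\chi$. If $X\models\sigma\chi$, then $X=f[X]\models\chi$ by Lemma 2. ∎

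**Proof of Theorem 1.**

*Admissible rules are derivable.* Suppose $\Gamma/\psi$ is not derivable. Take a team $X$ that satisfies $\Gamma$ but not $\psi$; it is nonempty by (D). Apply Lemma 3 to $X$ and the variables of the rule. The resulting flat substitution belongs to all three languages, and it makes all of $\Gamma$ valid and $\psi$ invalid. So the rule is not admissible.

*Closure, and the converse.* Let $\sigma$ be flat. Take $V=\mathrm{Prop}$ and define $f$ by (1). If $\Gamma\models\psi$, then Lemma 2 gives
$$Y\models\sigma\Gamma\ \Longrightarrow\ f[Y]\models\Gamma\ \Longrightarrow\ f[Y]\models\psi\ \Longrightarrow\ Y\models\sigma\psi .$$
So $\sigma\Gamma\models\sigma\psi$. In particular, derivable rules are admissible.

Finally, flat substitutions respect the requirement of PD that the arguments of dependence atoms be flat. The proof of Lemma 2 did not use this requirement. For flat $\alpha$, that lemma shows that $Y\models\sigma\alpha$ iff $f(v)(\alpha)=1$ for all $v\in Y$, iff $v(\sigma\alpha)=1$ for all $v\in Y$. So $\sigma\alpha$ is flat. ∎

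## 4. The hereditary version

Fix one of the three logics and any set $T$ of its formulas. Write $\Gamma\vdash_T\psi$ if $T_0\cup\Gamma\models\psi$ for some finite $T_0\subseteq T$.

**Theorem 4.** *Let $\Gamma/\psi$ be a rule. Suppose that $\vdash_T\sigma\psi$ for every negative substitution $\sigma$ such that $\vdash_T\sigma\gamma$ for all $\gamma\in\Gamma$. Then $\Gamma\vdash_T\psi$.*

*Proof.* Let $V$ be the set of variables of the rule. For each nonempty $X\models\Gamma$, let $\sigma_X$ be the substitution of Lemma 3. It makes all of $\Gamma$ valid, so $\vdash_T\sigma_X\psi$.

There are only finitely many maps $r$, hence only finitely many substitutions $\sigma_X$. So a single finite $T_0\subseteq T$ entails all the formulas $\sigma_X\psi$.

If a nonempty team $X$ satisfies $T_0\cup\Gamma$, then $X\models\sigma_X\psi$, and so $X\models\psi$ by Lemma 3. The empty team satisfies $\psi$ by (D). ∎

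We now deduce [3, Theorem 5.5], working in the language of InqL. An *intermediate theory* is a set $T$ of formulas that is closed under modus ponens and lies between intuitionistic logic IPC and classical logic. It is an *intermediate logic* if it is also closed under all substitutions.

A rule $\Gamma/\psi$ is *derivable in* $T$ if $\bigwedge\Gamma\to\psi\in T$. For a set $\mathcal S$ of substitutions, the rule is *$\mathcal S$-admissible in* $T$ if $\sigma\Gamma\subseteq T$ implies $\sigma\psi\in T$ for all $\sigma\in\mathcal S$.

The logic ND is the least intermediate logic containing, for all $k\ge1$, the schema
$$\Big(\neg\alpha\to\bigvee_{j\le k}\neg\beta_j\Big)\to\bigvee_{j\le k}(\neg\alpha\to\neg\beta_j). \tag{2}$$
The *negative variant* $L^\neg$ of an intermediate logic $L$ consists of the formulas that the substitution $p\mapsto\neg p$ sends into $L$. It is an intermediate theory containing $L$. A substitution $\sigma$ is *stable* if $\sigma p\leftrightarrow\neg\neg\sigma p\in L^\neg$ for all $p$.

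**Corollary 5** (Iemhoff and Yang). *Let $L\supseteq\mathrm{ND}$ be an intermediate logic, and let $\mathcal S$ be the set of stable substitutions. Then $L^\neg$ is closed under $\mathcal S$. In every intermediate theory $T\supseteq L^\neg$ closed under $\mathcal S$, the $\mathcal S$-admissible rules are exactly the derivable ones.*

Since ND is defined by axioms, we need a link to team semantics. This is the completeness theorem of Ciardelli and Roelofsen [1]. We include the standard normal-form argument to keep this section self-contained.

**Lemma 6.** *If $L\supseteq\mathrm{ND}$, then $L^\neg$ contains every valid formula of InqL.*

*Proof.* Let $N$ be the closure under modus ponens of IPC, the instances of (2), and the formulas $\neg\neg p\to p$ for variables $p$. The substitution $p\mapsto\neg p$ sends all these axioms into $L$, so $N\subseteq L^\neg$.

Every member of $N$ is valid. Indeed, the nonempty teams ordered by $\supseteq$ form an intuitionistic Kripke model whose forcing relation is $\models$, and $\neg\neg p$ holds in the same teams as $p$. If $X$ satisfies the antecedent of (2), then $\{v\in X:v(\alpha)=0\}$ satisfies some $\neg\beta_j$. This is the largest subteam of $X$ satisfying $\neg\alpha$, so $X\models\neg\alpha\to\neg\beta_j$ by (D).

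By induction, every formula is equivalent in $N$ to a nonempty finite disjunction of negations. The formulas $p,\bot,\top$ are equivalent to $\neg\neg p,\neg\top,\neg\bot$, and the case $\vee$ is trivial. For $\wedge$, use distributivity and $\neg\alpha\wedge\neg\beta\leftrightarrow\neg(\alpha\vee\beta)$. The case $\to$ reduces to these, because (2) gives
$$\Big(\bigvee_i\neg\alpha_i\to\bigvee_j\neg\beta_j\Big)\leftrightarrow\bigwedge_i\bigvee_j\neg(\neg\alpha_i\wedge\beta_j).$$

If $\varphi$ is valid, then $W$ satisfies one of its disjuncts $\neg\alpha$. Singleton teams evaluate formulas classically, so $\neg\alpha$ is a tautology. By Glivenko's theorem, every tautology of the form $\neg\alpha$ belongs to IPC. Hence $\varphi\in N$. ∎

*Proof of Corollary 5.* Let $\varphi(p_1,\dots,p_n)\in L^\neg$ and let $\sigma$ be stable. Then $\varphi(\neg p_1,\dots,\neg p_n)\in L$, so $\varphi(\neg\neg\sigma p_1,\dots,\neg\neg\sigma p_n)\in L\subseteq L^\neg$. Replacement of equivalents gives $\sigma\varphi\in L^\neg$.

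Now let $T$ be as in the statement. Derivable rules are $\mathcal S$-admissible because $T$ is closed under $\mathcal S$ and modus ponens.

For the converse, suppose first that $T_0\cup\Gamma\models\psi$ with $T_0\subseteq T$ finite. Then $\bigwedge T_0\to(\bigwedge\Gamma\to\psi)$ is valid by (D), so $\bigwedge\Gamma\to\psi\in T$ by Lemma 6. Thus $\Gamma\vdash_T\psi$ implies derivability in $T$, and $\vdash_T\chi$ is equivalent to $\chi\in T$. Negative substitutions are stable, since $\neg\alpha\leftrightarrow\neg\neg\neg\alpha$ is in IPC. So every $\mathcal S$-admissible rule satisfies the hypothesis of Theorem 4, and is therefore derivable. ∎

## 5. Downward closure is needed

In their concluding section, Iemhoff and Yang conjecture that similar results may hold for propositional independence logic (see [7] for this logic). The direct analogue of Theorem 1 fails there.

For flat $\alpha,\beta$, a team $X$ satisfies the independence atom $\alpha\perp\beta$ if $\{(v(\alpha),v(\beta)):v\in X\}$ is a Cartesian product. In particular, $\alpha\perp\alpha$ says that $\alpha$ is constant on the team. Put $\kappa=(p\perp p)\wedge(q\perp q)$ and consider the rule
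$$p\perp q\ \big/\ \kappa\otimes\kappa .$$
Its conclusion says that the pair $(p,q)$ takes at most two values. The team $W$ satisfies the premise but not the conclusion, so the rule is not derivable.

Now let $\sigma$ be flat, with $\sigma p\perp\sigma q$ valid. Suppose that neither $\sigma p$ nor $\sigma q$ is constant on $W$. Then $W\models\sigma p\perp\sigma q$ gives valuations $u$ and $v$ at which the pair $(\sigma p,\sigma q)$ takes the values $(0,0)$ and $(1,1)$. The team $\{u,v\}$ refutes $\sigma p\perp\sigma q$, a contradiction. So one of the two formulas is constant, the pair takes at most two values, and $\sigma(\kappa\otimes\kappa)$ is valid. The rule is therefore admissible.

## References

1. I. Ciardelli and F. Roelofsen, Inquisitive logic, *Journal of Philosophical Logic* 40 (2011), 55–94.
2. T. Ferguson and V. Punčochář, Structural completeness and superintuitionistic inquisitive logics, in *Logic, Language, Information, and Computation (WoLLIC 2023)*, Springer, 2023.
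3. R. Iemhoff and F. Yang, Structural completeness in propositional logics of dependence, *Archive for Mathematical Logic* 55 (2016), 955–975. Citations follow the arXiv version, arXiv:1509.03671.
4. A. Přenosil, Levin's and Prucnal's theorems on Medvedev's logic of finite problems, arXiv:2404.04349, 2024.
5. T. Prucnal, Structural completeness of Medvedev's propositional calculus, *Reports on Mathematical Logic* 6 (1976), 103–105.
6. D. Skvortsov, On Prucnal's theorem, in E. Orłowska (ed.), *Logic at Work: Essays Dedicated to the Memory of Helena Rasiowa*, Physica-Verlag, 1999, 222–228.
7. F. Yang and J. Väänänen, Propositional team logics, *Annals of Pure and Applied Logic* 168 (2017), 1406–1441; arXiv:1606.03984.
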